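\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newcommand{\tw}{\operatorname{tw}}
\newcommand{\thr}{\operatorname{th}}
\newcommand{\eps}{\varepsilon}

\title{Clustered independence in treewidth two and beyond}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $x_{k,c}$ be the largest number such that every $n$-vertex graph of treewidth at most $k$ has an induced subgraph on at least $x_{k,c}\,n$ vertices whose components have at most $c$ vertices each.
Knauer and Ueckerdt [Electron.\ J.\ Comb., 2026] proved that $\frac{c}{c+k+1}\le x_{k,c}\le\frac{c}{c+k}$ and determined $x_{k,c}$ when $k=1$, $c\le2$, or $(k,c)=(2,3)$.
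We improve both bounds in every remaining case.
For $k=2$ we determine $x_{k,c}$ for all $c$.
For every fixed $k\ge3$ we prove that $x_{k,c}=\frac{c}{c+k+1}+2^{-\Theta(c)}$.
So the known lower bound is never attained, but from treewidth $3$ on it is only exponentially far from the truth.
\end{abstract}

\section{Introduction}

For a positive integer $c$, a set $S$ of vertices of a graph $G$ is \emph{$c$-clustered} if no component of $G[S]$ has more than $c$ vertices.
The largest size of such a set is the \emph{$c$-clustered independence number} $\alpha_c(G)$.
Knauer and Ueckerdt~\cite{KU} studied the proportion
\[
  x_{k,c}=\inf\Big\{\frac{\alpha_c(G)}{|V(G)|}\colon \tw(G)\le k\Big\}
\]
that can be guaranteed in graphs of bounded treewidth, and placed it between $\frac{c}{c+k+1}$ and $\frac{c}{c+k}$.
They left its value open in general, and asked for further infinite families of parameters on which it has a simple formula.

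\paragraph*{Our Results.}
We measure the distance to the known lower bound by
\[
  \eps_{k,c}=x_{k,c}-\frac{c}{c+k+1}.
\]

\begin{theorem}\label{thm:main}
Let $k,c\ge1$.
\begin{enumerate}[(a)]
\item $\eps_{k,c}\ge (k+2)^{-5(k+1)^5c}$.
\item If $k\ge3$, then $x_{k,c}\le\frac{c+\delta}{c+k+1+\delta}$ with $\delta=\frac2{k-1}$. If also $c\ge3$, then $x_{k,c}<\frac{c}{c+k}$.
\item Write $c=3m+i$ with $i\in\{0,1,2\}$. Then
\[
  x_{2,c}=\frac{c+1-\lambda}{c+4-\lambda},\qquad\text{where}\quad
  \lambda=\begin{cases}\dfrac1{3\lceil m/3\rceil+i+1}&\text{if }i\le1,\\[2ex] 0&\text{if }i=2.\end{cases}
\]
\item If $k\ge3$, then $\eps_{k,c}\le\frac{24}{k(c+k+1)}\,2^{-\lfloor c/100\rfloor}$.
\end{enumerate}
\end{theorem}

By (a) and (d), for every fixed $k\ge3$ and $c\to\infty$ we have
\[
  x_{k,c}=\frac{c}{c+k+1}+2^{-\Theta(c)},
\]
whereas the previous bounds were $\Theta(1/c)$ apart.
This also answers the question about simple formulas when the treewidth is fixed.
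For $k=2$ there is one, by (c).
For $k\ge3$, no rational function of $c$ agrees with $x_{k,c}$ for infinitely many $c$, because a nonzero rational function cannot decay exponentially.
Finally, (b), (c) and Theorem~\ref{thm:KU} below show that $x_{k,c}=\frac c{c+k}$ if and only if $k=1$ or $c\le2$.
We do not determine $x_{k,c}$ exactly when $k,c\ge3$.

\paragraph*{Organisation of the paper.}
Section~\ref{sec:prelim} fixes notation and recalls two tools.
Parts (a) and (b) of Theorem~\ref{thm:main} are proved in Section~\ref{sec:general}, part (c) in Section~\ref{sec:two}, and part (d) in Section~\ref{sec:three}.
Section~\ref{sec:open} lists what remains open.

\paragraph*{Related Work.}
The best bounds known to us are the following.

\begin{theorem}[Knauer and Ueckerdt~\cite{KU}]\label{thm:KU}
For all $k,c\ge1$ we have $\frac c{c+k+1}\le x_{k,c}\le\frac c{c+k}$.
The upper bound is attained if $k=1$ or $c\le2$. Moreover, $x_{2,3}=\frac59$.
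\end{theorem}

This improved the bound $x_{k,c}\ge\frac{c-k}{c+1}$, which follows from work of Dvo\v r\'ak and Wood~\cite{DW}.
The case $c=2$ had been conjectured by Chappell and Pelsmajer~\cite{CP}.

Knauer and Ueckerdt also tabulate values of $x_{2,c}$ for $2\le c\le15$ that are suggested by a computer search~\cite[Section~6.1 of the arXiv version]{KU}.
Theorem~\ref{thm:main}(c) confirms these values for $c\le11$ and $c=14$.
For $c=12,13,15$ the true values are $\frac{30}{37},\frac{37}{45},\frac{37}{44}$, slightly above the listed $\frac{17}{21},\frac{23}{28},\frac{21}{25}$.

We use several ideas from~\cite{KU}: the two observations in Section~\ref{sec:prelim}, the bookkeeping with surplus, threats and types from their proof of $x_{2,3}\ge\frac59$, and the postponed choice between two vertices from their proof for $c=2$.

\section{Elimination forests and two observations}\label{sec:prelim}

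Graphs are finite and simple, and \emph{clustered} always means $c$-clustered.
For a vertex set $S$, let $N(S)$ be the set of vertices outside $S$ with a neighbor in $S$, and let $N[S]=S\cup N(S)$.
For $y\notin S$, the \emph{threat} $\thr_S(y)$ is the total order of the components of $G[S]$ that contain a neighbor of $y$.
So $y$ can be added to a clustered set $S$ exactly if $\thr_S(y)<c$.

In a rooted forest $T$, let $T_v$ consist of $v$ and all its descendants.
A \emph{$k$-elimination forest} of $G$ is a rooted forest $T$ on $V(G)$ such that
\begin{itemize}
\item every edge of $G$ joins a vertex to one of its ancestors, and
\item for every $v$, the set $X_v=\{v\}\cup N(T_v)$ is a clique of size at most $k+1$.
\end{itemize}
A graph of treewidth at most $k$ is a spanning subgraph of a chordal graph with clique number at most $k+1$.
The latter has a $k$-elimination forest: in a perfect elimination ordering, make each vertex a child of its first later neighbor, if there is one.
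Induced subgraphs inherit a $k$-elimination forest by restricting the ancestor relation.
Every connected vertex set $C$ has a \emph{top} vertex $u\in C$ with $C\subseteq T_u$.

Let $Z$ be a union of sets of the form $T_v$, let $S\subseteq Z$ be clustered, and put $W=Z\setminus N[S]$.
If some $w\in W$ has $|T_w\cap W|>c$, then a \emph{greedy step} chooses a lowest such $w$ and adds $A=(T_w\cap W)\setminus\{w\}$ to $S$.

\begin{observation}\label{obs:greedy}
In a greedy step, $S\cup A$ is clustered, $|A|\ge c$, and $N(S\cup A)\subseteq N(S)\cup X_w$.
If $|X_w|=k+1$, then some $y\in X_w$ has $\thr_A(y)\le\frac k{k+1}|A|$.
If no greedy step is possible, then $S\cup W$ is clustered.
\end{observation}
\begin{proof}
There are no edges between $S$ and $W$.
A component of $G[A]$ with top vertex $u$ lies in $T_u\cap W$, so it has at most $c$ vertices by the choice of $w$.
The same holds for the components of $G[W]$ if no step is possible.
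A vertex of $N(A)\setminus X_w$ lies in $T_w\setminus W$ and hence in $N(S)$.
Finally, a component of $G[A]$ with top vertex $u$ has at most $|N(T_u)|\le k$ neighbors in $X_w$, so $y$ exists by averaging.
\end{proof}

A vertex is \emph{simplicial} if its neighbors form a clique.

\begin{observation}\label{obs:simplicial}
Every independent set $I$ of simplicial vertices is contained in a maximum clustered set.
\end{observation}
\begin{proof}
If a maximum clustered set $S$ misses $v\in I$, then $v$ has a neighbor $u\in S$, and $u\notin I$.
As $N[v]\subseteq N[u]$, we may replace $u$ by $v$ and repeat.
\end{proof}

\section{General bounds for all $k$ and $c$}\label{sec:general}

\subsection{The lower bound}

Let $G$ have a $k$-elimination forest $T$, and put $r=\frac c{k+1}$.
Call a clustered set $S$ \emph{good} if $|S|>r|N(S)|$, and call a vertex set \emph{barren} if it has no good subset.
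We will show that a barren set $T_v$ has height $O_k(c)$ and bounded branching.
This yields a good set of size $2^{O_k(c)}$, which we can remove together with its neighbors.

Write $\alpha(v)=\alpha_c(G[T_v])$ and $d(v)=|T_v|-\alpha(v)$.
A greedy step gains at least $c$ vertices for at most $k+1$ new neighbors, and we compare clustered sets up to this exchange.
For $i\in\mathbb Z$ let
\[
  \nu_v(i)=\max\{|S|-qc\colon S\subseteq T_v\text{ clustered},\ q\in\mathbb Z,\ |N(S)|\le q(k+1)+i\}.
\]
Then $\nu_v(i+k+1)=\nu_v(i)+c$ for all $i$, and $\nu_v(i)\ge0$ for $i\ge0$.
Also $\nu_u\le\nu_v$ whenever $u\in T_v$.
If $T_v$ is barren, then $\nu_v(i)\le ri$ for all $i$.

\begin{lemma}\label{lem:nu}
Every vertex $v$ satisfies $\alpha(v)=\nu_v(d(v)+k)$ and $\alpha(v)-r\,d(v)\ge\min\{|T_v|,r\}$.
\end{lemma}
\begin{proof}
Let $d=d(v)$.
A maximum clustered subset of $T_v$ has at most $d+k$ neighbors, so $\nu_v(d+k)\ge\alpha(v)$.
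Conversely, let $S$ and $q$ attain $\nu_v(d+k)$.
Apply greedy steps to $S$ within $T_v$ as long as possible, say $t$ times, and then add the remaining set $W$.
The resulting clustered set has at least $|S|+tc$ vertices, and it misses at most
\[
  |N(S)|+t(k+1)\le(q+t)(k+1)+d+k
\]
vertices of $T_v$.
It also misses at least $d$ of them, so $q+t\ge0$.
Hence $\alpha(v)\ge|S|+tc\ge|S|-qc=\nu_v(d+k)$.

The second claim is clear if $|T_v|\le c$, so let $|T_v|>c$.
Write $d+k=q(k+1)+i$ with $0\le i\le k$.
The first claim gives $\alpha(v)-rd=\nu_v(i)+r(k-i)$, so it suffices to show $\nu_v(k)\ge r$.
A greedy step from the empty set yields a clustered set $A\subseteq T_v$ with $|A|\ge c$ and $N(A)\subseteq X_w$.
If $|X_w|\le k$, we are done.
Otherwise take $y$ from Observation~\ref{obs:greedy}.
The components of $G[A]$ not adjacent to $y$ together have at least $r$ vertices and at most $k$ neighbors.
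\end{proof}

\begin{lemma}\label{lem:height}
If $T_v$ is barren, then every path $P$ in $T$ from $v$ down to a leaf has at most $h=4(k+1)^5c$ vertices.
\end{lemma}
\begin{proof}
Starting from the empty set, apply greedy steps within $Z=T_v\setminus P$ as long as possible.
Let step $j$ use the vertex $w_j$ and add the set $A_j$.
Put $X_j=X_{w_j}$ and $S_0=\bigcup_jA_j$.
Since $S_0$ is not good, Observation~\ref{obs:greedy} forces that $|A_j|=c$ and $|X_j|=k+1$ for all $j$, and that $N(S_0)$ is the disjoint union of the $X_j$.
In particular $|S_0|=r|N(S_0)|$.

Let $G'=G-N[S_0]$, $W=Z\setminus N[S_0]$, $P'=P\setminus N[S_0]$ and $p=|P'|$.
The set $W\cup P'$ is barren in $G'$, since a good subset together with $S_0$ would be good in $G$.
As $W$ is clustered and its neighbors in $G'$ lie in $P'\cup N(T_v)$, we get
\begin{equation}\label{eq:W}
  |W|\le r(p+k).
\end{equation}
We also need the following fact.
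\begin{equation}\label{eq:clique}
  \text{If $u\in Z$ and a clique meets both $P$ and $N[T_u]$, then it meets $N(T_u)$.}
\end{equation}
Indeed, if the clique meets $T_u$, then its vertices on $P$ lie in $N(T_u)$.
For a component $C$ of $G[W]$ with top vertex $u$ we write $K_C=N(T_u)$, which is a clique of size at most $k$.

\smallskip\noindent\emph{Step 1: bounding $|P'|$.}
We show that
\begin{equation}\label{eq:p}
  p+k\le2(k+1)^3c.
\end{equation}
We may assume $p\ge1$.
Let $v_1,\dots,v_p$ be the vertices of $P'$ from bottom to top, and evaluate $\alpha$, $d$ and $\nu$ in $G'$ with the inherited forest.
The sequence $d(v_j)$ is nondecreasing.
Whenever $d(v_{j+1})=d(v_j)$ we have $\alpha(v_{j+1})>\alpha(v_j)$, and so $\nu_{v_{j+1}}\ne\nu_{v_j}$ by Lemma~\ref{lem:nu}.
This happens at most $kc$ times, because $\nu_{v_j}$ is pointwise nondecreasing in $j$ and $\sum_{i=0}^k\nu_{v_j}(i)$ is an integer between $0$ and $kc$.
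Thus $d(v_p)\ge p-1-kc$.
Consequently, if $I\subseteq P'$ and $W\cup I$ is clustered, then $|I|\le kc+1$.

The neighbors in $P'$ of a component $C$ of $G[W]$ lie in $K_C$.
So by~\eqref{eq:W}, at most $k|W|/c\le\frac k{k+1}(p+k)$ vertices $y\in P'$ have $\thr_W(y)\ge c$.
At least $\frac{p-k^2}{k+1}$ vertices of $P'$ remain.
As $G$ is $(k+1)$-colorable, they contain an independent set $I$ with $|I|\ge\frac{p-k^2}{(k+1)^2}$.
Each component of $G[W]$ has at most one neighbor in $I$, so $W\cup I$ is clustered.
Hence $p\le(k+1)^2(kc+1)+k^2$, which implies~\eqref{eq:p}.

\smallskip\noindent\emph{Step 2: bounding $|P\setminus P'|$.}
Let $J$ be the set of all $j$ such that $X_j$ meets $P$.
As $w_j\notin P$, we have $|P\setminus P'|\le k|J|$.
For $j\in J$ and $j'\ne j$, the clique $X_j$ contains no neighbor of $A_{j'}$, since otherwise it would meet $X_{j'}$ by~\eqref{eq:clique}.
So Observation~\ref{obs:greedy} gives a vertex $y_j\in X_j$ with $\thr_{S_0}(y_j)\le c-r$.

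If $y_j$ has a neighbor in a component $C$ of $G[W]$, then $X_j$ meets $K_C$ by~\eqref{eq:clique}.
So $C$ is adjacent to at most $k$ of the $y_j$, and at most $k|W|/r\le k(p+k)$ indices $j\in J$ have $\thr_W(y_j)\ge r$.
Discard these indices, and also the at most $k$ indices with $y_j\in N(T_v)$.
Contracting the cliques $X_j$ leaves a graph of treewidth at most $k$, which is $(k+1)$-colorable.
So we can select at least a $\frac1{k+1}$-fraction of the remaining indices with no edges between their cliques.
Let $I\subseteq T_v$ consist of the corresponding vertices $y_j$.

The set $I$ is independent, no component of $G[S_0\cup W]$ has two neighbors in $I$, and $\thr_{S_0\cup W}(y)<c$ for all $y\in I$.
So $S=S_0\cup W\cup I$ is clustered.
Its neighbors lie in $(N(S_0)\setminus I)\cup P'\cup N(T_v)$ and it is not good, so $|I|\le p+k$.
Altogether $|J|\le k+(2k+1)(p+k)$, and by~\eqref{eq:p} we get
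\[
  |P|\le p+k|J|\le2(k+1)^2(p+k)\le h.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:lower}
Every graph $G$ of treewidth at most $k$ satisfies
\[
  \alpha_c(G)\ge\Big(\frac c{c+k+1}+(k+2)^{-5(k+1)^5c}\Big)|V(G)|.
\]
\end{proposition}
\begin{proof}
We use induction on $|V(G)|$, the empty graph being trivial.
After adding edges we may assume that $G$ has a $k$-elimination forest $T$.
Put $n_0=c+k+1$.

Let $U$ be a set of children of a vertex $v$, and let $S$ be the union of maximum clustered subsets of the sets $T_u$ with $u\in U$.
Then $|N(S)|\le k+1+\sum_{u\in U}d(u)$, so Lemma~\ref{lem:nu} gives
\begin{equation}\label{eq:children}
  |S|-r|N(S)|\ge\sum_{u\in U}\min\{|T_u|,r\}-c.
\end{equation}
If $T_v$ is barren, then at most $k+1$ children $u$ of $v$ have $|T_u|\ge r$, and the subtrees of all other children have at most $c$ vertices in total.
By Lemma~\ref{lem:height} and induction on the height, every barren $T_v$ thus has at most $\Lambda=(c+1)(k+2)^h$ vertices.

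If $v$ is a root, then $N(T_v)=\emptyset$, so $T_v$ is not barren by Lemma~\ref{lem:nu}.
Let $v$ be a lowest vertex such that $T_v$ is not barren.
If $v$ has at most $n_0$ children, then $|T_v|\le1+n_0\Lambda$.
Otherwise any $n_0+1$ children make the right side of~\eqref{eq:children} positive.
In both cases there is a good set $S$ with $|S|\le(n_0+1)\Lambda$.

By integrality, $S$ satisfies $n_0|S|\ge c|N[S]|+1$.
Hence
\[
  \frac{|S|}{|N[S]|}\ge\frac c{n_0}+\frac1{n_0|N[S]|}
  \qquad\text{and}\qquad
  n_0|N[S]|\le2n_0^2(n_0+1)(k+2)^h\le(k+2)^{7c+h},
\]
where we used $n_0+1\le(k+2)^{2c}$.
As $7c+h\le5(k+1)^5c$, we finish by adding $S$ to the clustered set that induction provides in $G-N[S]$.
\end{proof}

\subsection{The upper bound}

To put a \emph{brace} on an edge $uv$, add a set $W$ of $k-1$ new vertices and make $W\cup\{u,v\}$ a clique.
Then add $c$ new \emph{tips}, $\lceil c/2\rceil$ with neighborhood $W\cup\{u\}$ and $\lfloor c/2\rfloor$ with neighborhood $W\cup\{v\}$.
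This keeps the treewidth at most $k$.
The tips are simplicial and independent, and a clustered set containing all of them avoids $W$.

\begin{proposition}\label{prop:upper}
For $k\ge3$, $c\ge1$ and $\delta=\frac2{k-1}$ we have $x_{k,c}\le\frac{c+\delta}{c+k+1+\delta}$.
Moreover, $x_{3,3}\le\frac{17}{35}$.
\end{proposition}
\begin{proof}
Take a path $p_0\dots p_\ell$ with $\ell$ even.
For $1\le j\le\ell$, add a clique $H_j$ of $k-1$ \emph{heavy} vertices, all adjacent to $p_{j-1}$ and $p_j$.
List the heavy vertices in the order $H_1,H_2,\dots$ and split the list into $b=\ell/\delta$ consecutive pairs.
Make each pair an edge and put a brace on it.
This graph has $b(c+k+1)+\ell+1$ vertices.
Its treewidth is at most $k$: before adding the braces, use the bags $H_j\cup\{p_{j-1},p_j\}$, with a bag $\{p_j,u,v\}$ in between if $u\in H_j$ is paired with $v\in H_{j+1}$.

By Observation~\ref{obs:simplicial}, some maximum clustered set $S$ contains all tips.
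No component of $G[S]$ contains two heavy vertices, as $2(1+\lfloor c/2\rfloor)>c$.
So if $S$ misses $d$ vertices of the path, it contains at most $d+1$ heavy vertices.
Thus $|S|\le bc+\ell+2$, and the first claim follows as $\ell\to\infty$.

For $k=c=3$, take vertices $v_1,\dots,v_{16}$, where $v_i$ and $v_j$ are adjacent if $1\le|i-j|\le3$.
Put braces on $v_1v_2$, $v_8v_9$ and $v_{15}v_{16}$, and add four more tips with neighborhoods
\[
  \{v_3,v_5,v_6\},\quad\{v_4,v_6,v_7\},\quad\{v_{10},v_{11},v_{13}\},\quad\{v_{11},v_{12},v_{14}\}.
\]
This graph has treewidth $3$ and $35$ vertices, $13$ of which are tips.
In each of the four cliques $\{v_{4j-3},\dots,v_{4j}\}$, any two vertices are together adjacent to at least two tips.
So a $3$-clustered set containing all tips has at most $13+4$ vertices.
\end{proof}

The first bound is smaller than $\frac c{c+k}$ exactly if $c>\frac{2k}{k-1}$.
This covers all $k,c\ge3$ except $k=c=3$, where $\frac{17}{35}<\frac12$.
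So Propositions~\ref{prop:lower} and~\ref{prop:upper} prove Theorem~\ref{thm:main}(a) and (b).

\section{The case of graphs of treewidth $2$}\label{sec:two}

For $c\le3$, Theorem~\ref{thm:main}(c) gives the values $\frac13,\frac12,\frac59$ of Theorem~\ref{thm:KU}.
So let $c=3m+i\ge4$, let $\lambda$ be as in Theorem~\ref{thm:main}(c), and put
\[
  \rho=\frac{c+1-\lambda}3.
\]
We have to show that $x_{2,c}=\frac\rho{\rho+1}$.
Both bounds use the sequence $(e_j)_{j\in\mathbb Z}$ of period $3$ with $e_j=\lfloor(c-j)/3\rfloor$ for $j=0,1,2$.
Its terms lie in $\{m-1,m\}$, and any three consecutive terms sum to $c-2$.
For $i\le1$ let $L=1/\lambda$.
Then $L\equiv i+1\pmod3$, and direct calculation gives
\begin{equation}\label{eq:L}
\begin{gathered}
  m+i+1\le L\le m+i+3,\qquad e_0=e_{L-1}=m,\qquad e_{-1}=e_L=m-1,\\
  \sum_{j=0}^{L-1}(1+e_j)=\lceil m/3\rceil(c+1)+(i+1)(m+1)=\rho L+1.
\end{gathered}
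\end{equation}

\begin{proposition}
We have $x_{2,c}\le\frac\rho{\rho+1}$.
\end{proposition}
\begin{proof}
First let $i\le1$.
A \emph{segment} is a path $x_0y_1x_1y_2\dots y_{L-1}x_{L-1}$.
Form a path $P$ from $\ell$ disjoint segments, one after the other, with one extra vertex at each end.
Let $G$ arise from the square of $P$ by adding, for every $x_j$ in every segment, a set $E_j$ of $e_j$ \emph{tips} adjacent to the two neighbors of $x_j$ on $P$.
Then $\tw(G)\le2$, and $|V(G)|=\ell(\rho+1)L+2$ by~\eqref{eq:L}.
Let $S$ be a maximum clustered set containing all tips.
We claim that $S$ has at most $L-1$ vertices in each segment other than the first and the last.
By~\eqref{eq:L} this gives $|S|\le\ell\rho L+O_c(1)$, as required.

In such a segment, $y_h$ is adjacent to $E_{h-1}\cup E_h$, which has at least $c-2-m$ vertices.
Each of $x_0$ and $x_{L-1}$ is adjacent to $m$ tips of a neighboring segment.
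A \emph{run} is a maximal sequence $x_j,x_{j+1},\dots,x_{j'}$ of vertices in $S$.
Its \emph{companions} are those of $y_j,\dots,y_{j'+1}$ that exist.
Distinct runs have disjoint sets of companions.
So it suffices to show that a run with $n$ vertices has at least $n$ companions outside $S$.

Suppose that this fails for a run containing $b$ of the two vertices $x_0,x_{L-1}$.
The run has $n+1-b$ companions, so at least $2-b$ of them are in $S$.
Let $C$ be the component of $G[S]$ that contains the run and these companions.
\begin{itemize}
\item If $b=2$, then $|C|\ge L+2m\ge c+1$.
\item If $b=1$, then $C$ contains some $y_h$ and at least $m+e_{h-1}+e_h\ge c-2$ tips.
So $|C|>c$ if $n\ge2$.
If $n=1$, then $h\in\{1,L-1\}$, so $m+e_{h-1}+e_h=c-1$ by~\eqref{eq:L}, and again $|C|>c$.
\item If $b=0$, then $C$ contains companions $y_h,y_{h'}$ with $h<h'$.
If $h'=h+1$, then $|C|\ge3+e_{h-1}+e_h+e_{h+1}=c+1$.
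Otherwise $n\ge2$ and $|C|\ge4+2(c-2-m)\ge c+1$.
\end{itemize}
Each case is a contradiction, which proves the claim.

For $i=2$ we have $e_j=m$ and $\rho=m+1$.
Use the same construction with one segment and arbitrarily large $L$.
The argument for $b=0$ still applies, and the other runs contain at most $2c$ vertices in total.
So $|S|\le(m+1)L+O_c(1)$, while $|V(G)|=(m+2)L+1$.
\end{proof}

For the lower bound we collect some inequalities.
Put $M=c-m$.
Since $3\rho-c=1-\lambda$ and $2\rho-M=(2-i-2\lambda)/3$, we have
\begin{equation}\label{eq:num1}
  m<\rho\le m+1\le M\le2\rho<M+1-\lambda\qquad\text{and}\qquad2\rho\le c,
\end{equation}
with $M=2\rho$ if $i=2$.
Now let $i\le1$. Then
\begin{equation}\label{eq:num2}
  2-2\lambda\le\rho\le\tfrac25c,\qquad\text{and hence}\qquad4\rho-c\le\min\{M,\,c-\rho\}.
\end{equation}
Indeed, for $c=4$ the first two inequalities are equalities, and for $c\ge6$ they follow from $2<\rho\le\frac{c+1}3$.
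Still for $i\le1$, put $J=L-4$ and
\[
  s_j=c-\rho-1+\sum_{h=0}^j(1+e_h-\rho)\qquad(j\ge0).
\]
We claim that
\begin{equation}\label{eq:s}
\begin{gathered}
  s_j\ge2\rho-2+2\lambda\ \text{ for all }j\ge0,\qquad s_J=2\rho-1,\qquad m+J\le M-1,\\
  m+j\le s_j-(1-\lambda)\ \text{ for }0\le j<J.
\end{gathered}
\end{equation}
The first statement holds as $s_{j+3}=s_j+\lambda$ and $s_0,s_1\ge s_2=2\rho-2+2\lambda$.
By~\eqref{eq:L} we have $s_{L-1}=c-\rho$ and $L\le m+i+3$, which give the next two.
For the last one, note that $s_j-j$ is decreasing and $e_J=m$.
So for $j<J$,
\[
  s_j-j\ge s_{J-1}-(J-1)=s_J+\rho-(m+J)\ge3\rho-M=m+1-\lambda.
\]

\begin{proposition}
Every graph $G$ of treewidth at most $2$ satisfies $\alpha_c(G)\ge\frac\rho{\rho+1}|V(G)|$.
\end{proposition}
\begin{proof}
By induction it suffices to find, in a nonempty graph $G$, a nonempty clustered set $S$ with $|S|\ge\rho|N_G(S)|$.
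Suppose that there is none.
Add two vertices $u_0,v_0$ and some edges to obtain a $2$-tree $H$ containing $G$ and the edge $u_0v_0$.
From now on, clustered sets and threats refer to $H$.

A \emph{piece} with \emph{ends} $u,v$, where $uv\in E(H)$, is a possibly empty set $Z\subseteq V(G)$ that is a union of components of $H-u-v$.
As $H$ is a $2$-tree, every nonempty piece arises from smaller ones in one of two ways.
\begin{itemize}
\item A \emph{parallel composition} is the union of two disjoint nonempty pieces with the same ends.
\item A \emph{series composition} is a piece $Z_1\cup\{v\}\cup Z_2$ with ends $u,x$, where $Z_1$ has ends $u,v$ and $Z_2$ has ends $v,x$.
\end{itemize}
The \emph{surplus} of a clustered set $S\subseteq Z$ is $|S|-\rho|Z\setminus S|$.
By our assumption,
\begin{equation}\label{eq:surplus}
  \text{every surplus is smaller than }2\rho.
\end{equation}
A piece with ends $u,v$ has \emph{profile} $(s;\alpha,\beta)$ if it contains clustered sets $S_u$ and $S_v$, each of surplus at least $s$, with $\thr_{S_u}(u)\le\alpha$ and $\thr_{S_v}(v)\le\beta$.
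These two sets may differ.
We call $\alpha$ and $\beta$ the \emph{bounds} at $u$ and $v$.

We show by induction that every piece has one of the following types, up to swapping its ends.
The last three are only used for $i\le1$.
\begin{description}
\item[Small:] $|Z|\le c$, with profile $(|Z|;|Z|,|Z|)$.
\item[Type $A$:] profile $(2\rho-1;M-1,M-1)$.
\item[Type $B$:] profile $(c-\rho;M,m)$.
\item[Type $C_j$, $0\le j<J$:] profile $(s_j;m+j,e_j)$.
In addition, there is a clustered set $S^*\subseteq Z$ of surplus at least $s_j$ whose components adjacent to at least one end have total order at most $e_{j-1}+e_j+1$.
\item[Type $D_j$, $0\le j<J$:] the series composition of a piece of type $C_j$, in either orientation, with an empty piece.
Its profile is $(s_j+1;c-e_{j+1},m+j+1)$.
\end{description}
To verify the last profile, let the piece of type $C_j$ have ends $v,y$ and let the empty piece have ends $y,u$.
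Then use $S^*\cup\{y\}$ for the end $v$ and $S_y\cup\{y\}$ for the end $u$.
By~\eqref{eq:s}, a piece satisfying the conditions of $C_j$ with $j=J$ has type $A$.

All these profiles have $s\ge0$.
So once the induction is complete, the piece $V(G)$ with ends $u_0,v_0$ contains a clustered set $S$ with $|S|\ge\rho|V(G)\setminus S|$.
This is the desired contradiction.

Call an end \emph{tame} if its bound is at most $s$, and \emph{safe} if its bound is at most $s-(1-\lambda)$.
Call the first end in types $B$ and $D_j$ \emph{heavy}.
From~\eqref{eq:num1}--\eqref{eq:surplus} we read off the following.
\begin{itemize}
\item Both ends of small pieces and of type $A$ are tame. In the other types, every end that is not heavy is safe.
\item The bound at a tame end is at most $M$. The bound at a safe end is at most $M-1$.
\item Pieces with a heavy end have $s\ge c-\rho\ge2\rho-1$. All types except the small one have $s\ge\max\{\rho,2\rho-2\}$.
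\end{itemize}

\noindent\emph{Parallel composition.}
Here the profiles add up, and both parts have $s\ge1$.
By~\eqref{eq:surplus}, each part is small or of some type $C_j$.
If both are small, then so is their union, as $2\rho\le c$.
Otherwise the union has $s\ge2\rho-1$ and two safe ends, so it has type $A$.

\smallskip\noindent\emph{Series composition.}
For $h=1,2$, let $Z_h$ have profile $(\sigma_h;\alpha_h,\beta_h)$ as given by its type, where $\beta_h$ is the bound at the common end $v$.

\smallskip\noindent\textbf{Case 1:} $\beta_1+\beta_2<c$.
Then we can take $v$ and obtain surplus at least $\sigma_1+\sigma_2+1$.
If both parts are small, then so is the composition.
Otherwise, say $\sigma_1\ge2\rho-2$ and $Z_1$ is not small.
By~\eqref{eq:surplus}, $Z_2$ is empty and $Z_1$ has some type $C_j$.
So the composition has type $D_j$.

\smallskip
In the remaining cases $\beta_1+\beta_2\ge c$.
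Omitting $v$ gives the profile $(s;\alpha_1,\alpha_2)$ with $s=\sigma_1+\sigma_2-\rho$.
In particular $\sigma_1+\sigma_2<3\rho=c+1-\lambda$.

\smallskip\noindent\textbf{Case 2:} $v$ is heavy in neither part.
Then $\sigma_1+\sigma_2\ge\beta_1+\beta_2\ge c$, so $s\ge c-\rho$.
Moreover $v$ is safe in neither part, as otherwise $\sigma_1+\sigma_2\ge c+1-\lambda$.
So each part is small or of type $A$.
If $\alpha_1,\alpha_2\le M-1$, we obtain type $A$.
Otherwise, say $Z_1$ is small and $|Z_1|=M$.
Then $M<2\rho$, so $i\le1$.
Also $\alpha_2\le\sigma_2<3\rho-M\le m+1$, so we obtain type $B$.

\smallskip\noindent\textbf{Case 3:} $v$ is heavy in some part, say in $Z_1$.
Then $i\le1$, $\sigma_1\ge c-\rho$ and $\alpha_1\le M-1$.
Hence $\sigma_2<4\rho-c$.
By~\eqref{eq:num2}, the piece $Z_2$ has no heavy end, and $\alpha_2\le\sigma_2<M$.
So we obtain type $A$ whenever $s\ge2\rho-1$, and in particular if $\sigma_2\ge\rho$.
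We may therefore assume that $Z_2$ is small, with $e=|Z_2|\le m$.

If $Z_1$ has type $B$, then $e\ge c-M=m$, so the new profile is $(s_0;m,m)$.
The set $S_u\cup Z_2$, with $S_u$ taken from $Z_1$, serves as $S^*$, because $2m=e_{-1}+e_0+1$.
We obtain type $C_0$, or type $A$ if $J=0$.

If $Z_1$ has type $D_j$, then $e\ge e_{j+1}$.
If $e>e_{j+1}$, then $s\ge s_{j+1}+1\ge2\rho-1$ and we are done.
If $e=e_{j+1}$, then the new profile is $(s_{j+1};m+j+1,e_{j+1})$, and it remains to find $S^*$.
Write $Z_1=Z_0\cup\{y\}$, where $Z_0$ has type $C_j$ and ends $v,y$.
Let $z\in\{v,y\}$ be the end of $Z_0$ with bound $e_j$, and let $S_z\subseteq Z_0$ be the corresponding set.
Put $S^*=S_z\cup\{z\}\cup Z_2$, which has surplus at least $s_{j+1}$.
The components of $H[S^*]$ that meet $\{z\}\cup Z_2$ have total order at most $e_j+1+e_{j+1}\le c$.
All others are components of $H[S_z]$, and these are adjacent to neither $u$ nor $x$.
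We obtain type $C_{j+1}$, or type $A$ if $j+1=J$.
\end{proof}

\section{The case of graphs of treewidth at least $3$}\label{sec:three}

We now prove Theorem~\ref{thm:main}(d), so let $k\ge3$.
For $c<100$ the claim follows from Proposition~\ref{prop:upper}, which gives $\eps_{k,c}\le\frac{\delta}{c+k+1}\le\frac3{k(c+k+1)}$.
So let $n=\lfloor c/100\rfloor\ge1$.

We arrange blocks of $c+k+1$ vertices in a complete binary tree with $n$ levels.
A clustered set will be able to take only $c$ vertices per block, plus at most three in total.
The reason is that any excess in a subtree forces a large component at its top, and the next block makes this component costly.
The blocks change slightly from level to level, which is what limits the number of levels.
For $1\le s\le n$ put
\[
  a_s=\lfloor c/2\rfloor-3(n-s)\qquad\text{and}\qquad b_s=6n+9(s-1).
\]
As $a_s\ge47n+3s$, we have
\begin{equation}\label{eq:ab}
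  0\le c-2a_s\le b_s\qquad\text{and}\qquad3(b_s+2)\le a_s.
\end{equation}
With $a=a_s$ and $b=b_s$, the \emph{block} $Y_s$ consists of the following parts.
\begin{itemize}
\item A clique $X=\{w,t,u_1,u_2\}$. The vertices of $U=\{t,u_1,u_2\}$ are the \emph{terminals}.
\item An independent set $F$ of $c-2a$ vertices, each adjacent to $w,u_1,u_2$.
\item Two \emph{sides} $A_1,A_2$ with $a$ vertices each.
Side $A_i$ consists of its own clique $\{z,p_1,p_2,p_3\}$ and its own independent sets $B_1,B_2,B_3$ of sizes $b$, $b$ and $a-2b-4$.
Every vertex of $B_j$ is adjacent to $p_1,\dots,p_j$.
The side is joined to $X$ by the matching $zw$, $p_2t$, $p_3u_i$.
\item A set $Q$ of $k-3$ vertices, each adjacent to all other vertices of the block.
\end{itemize}
Let $G_1=Y_1$.
For $s\ge2$, the graph $G_s$ consists of $Y_s$ and one copy of $G_{s-1}$ for each side.
The terminals of $G_s$ are those of $Y_s$.
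The terminals $t',u_1',u_2'$ of a copy get the following neighbors in the corresponding side and in $Q$:
\[
  t'\colon\ B_1\cup Q,\qquad u_1'\colon\ \{p_1,z\}\cup Q,\qquad u_2'\colon\ \{p_1,z\}\cup B_2\cup Q.
\]

\begin{observation}
The graph $G_s$ has $(2^s-1)(c+k+1)$ vertices and treewidth at most $k$.
\end{observation}
\begin{proof}
The count is immediate.
For side $A_i$, form a path of bags from all sets of four consecutive terms of
\[
  t',\ u_1',\ u_2',\ p_1,\ z,\ p_2,\ p_3,\ w,\ t,\ u_i,
\]
omitting the first three terms if $s=1$.
Join the last bags of the two paths to a bag $X$.
Every vertex in $F$ or in some $B_j$ has at most three neighbors outside $Q$, and they lie in a common bag.
So we can attach a bag consisting of this vertex and these neighbors.
Add $Q$ to all bags so far, which leaves them with at most $k+1$ vertices each.
Finally, for $s\ge2$, join the first bag of each path to a bag containing $t',u_1',u_2'$ in a tree decomposition of the corresponding copy of $G_{s-1}$.
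\end{proof}

The \emph{gain} of a clustered set $S$ in $G_s$ is $g=|S|-(2^s-1)c$.

\begin{lemma}\label{lem:gain}
Let $S$ be a clustered set in $G_s$ with gain $g\ge1$.
Then $g\le|S\cap U|$, and the component $\Omega$ of $G_s[S]$ containing $S\cap U$ has at least $c-a_s+1$ vertices.
Moreover, at least one of the following holds.
\begin{enumerate}[(i)]
\item $g=1$, and $S$ contains $u_1$ or $u_2$.
\item $\sigma=|S\cap\{t,u_2\}|$ is positive, and $|\Omega|\ge c-\sigma(b_s+2)$.
\end{enumerate}
\end{lemma}
\begin{proof}
We use induction on $s$ and write $a=a_s$, $b=b_s$.
Let $g_i$ be the gain of the restriction of $S$ to the copy of $G_{s-1}$ at side $A_i$, with $g_i=0$ if $s=1$.
If $g_i\ge1$, let $\Omega_i$ be the connected set in that copy given by induction.

Suppose that $S$ meets $Q$.
Then one component of $G_s[S]$ contains $S\cap V(Y_s)$ and all terminals of the two copies that lie in $S$.
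By induction there are at least $g_1+g_2$ such terminals.
So $g=|S\cap V(Y_s)|+g_1+g_2-c\le0$, a contradiction.
Hence $S\cap Q=\emptyset$.
With $R=S\cap X$, $m_0=|F\setminus S|$ and $d_i=|A_i\setminus S|$, we therefore have
\[
  g=|R|-m_0+(g_1-d_1)+(g_2-d_2).
\]

Suppose next that $g_i\ge1$ and the copy at $A_i$ satisfies (ii), with the value $\sigma$.
Then $|\Omega_i|\ge c-\sigma(b-7)$, and $\Omega_i$ has $\sigma b$ neighbors in $B_1\cup B_2$.
So $d_i\ge7\sigma$.
As $g_i\le\sigma+1$, this gives $g_i-d_i\le-5$.
The other side contributes at most $1$ to $g$, since there either the same argument applies or the copy has gain at most $1$.
So $g\le4-5+1=0$, a contradiction.

Thus $h_i=\max\{g_i,0\}$ is $0$ or $1$.
If $h_i=1$, then the copy satisfies (i).
In this case $\Omega_i$ is adjacent to both $p_1$ and $z$, and $|\Omega_i|\ge c-a+4>a$.
It follows that
\begin{equation}\label{eq:star}
  \text{if $h_i=1$, then }A_i\setminus S\not\subseteq\{z,p_2,p_3\}.
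\end{equation}
Indeed, $p_1$ is adjacent to all other vertices of $A_i$, so otherwise its component has at least $(a-3)+(c-a+4)>c$ vertices.
In particular $m_i=d_i-h_i$ is nonnegative, and
\begin{equation}\label{eq:loss}
  m_0+m_1+m_2\le|R|-g.
\end{equation}
So $R\ne\emptyset$.
Let $\Omega$ be the component containing $R$; we will see below that $R$ contains a terminal.
Put $\kappa_i=|R\cap\{w,t,u_i\}|$.

\smallskip\noindent\emph{Claim. If $m_i<\kappa_i$, then $\Omega$ has at least $a-m_i(b+2)$ vertices in the union of $A_i$ and the copy attached to it.}

\smallskip
The vertices of $R\cap\{w,t,u_i\}$ are matched to $\kappa_i$ vertices of $\{z,p_2,p_3\}$.
If $S$ missed all of the latter, then $d_i\ge\kappa_i>m_i$.
This would force $h_i=1$ and $d_i=\kappa_i$, contradicting~\eqref{eq:star}.
Hence $S\cap\{z,p_1,p_2,p_3\}\subseteq\Omega$.

If $h_i=1$ and $S$ contains $p_1$ or $z$, then $\Omega_i\subseteq\Omega$ and the claim holds.
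So assume that $h_i=0$ or $p_1,z\notin S$.
Either way $d_i\le2m_i$, and $S$ misses at most $m_i$ of $p_1,p_2,p_3$.
Therefore $S\cap B_j\subseteq\Omega$ for all $j>m_i$.
As $m_i\le2$, we get $|\Omega\cap A_i|\ge a-d_i-m_ib\ge a-m_i(b+2)$.
This proves the claim.

\smallskip\noindent\textbf{Case 1:} $m_i\ge\kappa_i$ for some $i$.
Let $j=3-i$.
As $\kappa_i\ge|R|-1$, inequality~\eqref{eq:loss} forces $u_j\in R$, $g=1$ and $m_0=m_j=0$.
So (i) holds.
The component $\Omega$ contains $u_j$, all of $F$, and by the claim at least $a$ further vertices.
Thus $|\Omega|\ge c-a+1$.

\smallskip\noindent\textbf{Case 2:} $R=\{t\}$.
By~\eqref{eq:loss} we have $g=1$ and $m_1=m_2=0$.
The claim and~\eqref{eq:ab} give $|\Omega|\ge2a+1\ge c-b\ge c-a+1$, and (ii) holds.

\smallskip\noindent\textbf{Case 3:} $m_1<\kappa_1$, $m_2<\kappa_2$ and $R\ne\{t\}$.
Now $S\cap F\subseteq\Omega$, so the claim and~\eqref{eq:loss} give
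\[
  |\Omega|\ge|R|+c-(|R|-g)(b+2).
\]
As $|\Omega|\le c$, we get $g\le|R|-1\le|S\cap U|$.
As $|R|-g\le3$, we get $|\Omega|\ge c-a+1$ from~\eqref{eq:ab}.
If (i) fails, then $g\ge2$ or $R\subseteq\{w,t\}$.
In both situations $1\le|R|-g\le|R\cap\{t,u_2\}|$, so (ii) holds.
\end{proof}

\begin{proposition}
For $k\ge3$ and $n=\lfloor c/100\rfloor\ge1$ we have $\eps_{k,c}\le\frac{24}{k(c+k+1)}\,2^{-n}$.
\end{proposition}
\begin{proof}
Take $q=\lfloor\frac{k+1}3\rfloor\ge\frac k4$ copies of $G_n$ and turn their $3q\le k+1$ terminals into a clique.
The resulting graph $G$ has treewidth at most $k$ and $q(2^n-1)(c+k+1)$ vertices.
Let $S$ be a clustered set in $G$.
If $S$ had positive gain in two copies, then by Lemma~\ref{lem:gain} it would have a component with at least $2(c-a_n+1)>c$ vertices.
So at most one copy has positive gain, and that gain is at most $3$.
Hence $\alpha_c(G)\le q(2^n-1)c+3$, and
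\[
  \eps_{k,c}\le\frac3{q(2^n-1)(c+k+1)}\le\frac{24}{k(c+k+1)}\,2^{-n}.\qedhere
\]
\end{proof}

\section{Open problems}\label{sec:open}

We have not optimized the constants in Theorem~\ref{thm:main}(a) and (d), and the two exponents depend very differently on $k$.
For fixed $k\ge3$, does $-\frac1c\log\eps_{k,c}$ converge as $c\to\infty$, and if so, how does the limit depend on $k$?

For fixed $c$ and $k\to\infty$, Theorem~\ref{thm:main}(d) gives $\eps_{k,c}=O(k^{-2})$.
By Theorem~\ref{thm:KU} this is the right order for $c\le2$.
We expect the same for every $c$, but our lower bound is too weak to show it.

\begin{thebibliography}{9}

\bibitem{CP}
G.~G. Chappell and M.~J. Pelsmajer.
Maximum induced forests in graphs of bounded treewidth.
\emph{Electron. J. Comb.} 20(4), \#P8, 2013.

\bibitem{DW}
Z.~Dvo\v r\'ak and D.~R. Wood.
Product structure of graph classes with strongly sublinear separators.
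\emph{Innov. Graph Theory} 2, 191--222, 2025.

\bibitem{KU}
K.~Knauer and T.~Ueckerdt.
Clustered independence and bounded treewidth.
\emph{Electron. J. Comb.} 33(2), \#P2.58, 2026. arXiv:2303.13655.

\end{thebibliography}

\end{document}
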